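\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}

\title{A phantom on a weak Fano threefold}
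\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth rational weak Fano threefolds whose derived
categories contain phantoms. They have anticanonical degree \(6\) and
Picard rank \(7,\) and are obtained from \(\PP^3\) by six blow-ups in
points and smooth rational curves. It follows that weak Fano varieties
with phantoms exist exactly in dimensions at least three. The phantom
lies in a subcategory generated by three line bundles. It is detected
by three submodules of a Kronecker module, which come from a plane and
from two lines on a nodal cubic surface.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

All varieties in this paper are defined over \(\CC.\) For a smooth
projective variety \(X,\) we write \(D^b(X)\) for the bounded derived
category of coherent sheaves. A \emph{phantom} on \(X\) is a non-zero
admissible subcategory of \(D^b(X)\) whose Grothendieck group and
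Hochschild homology vanish, see Definition~\ref{def:phantom}.

The first phantoms were found on varieties of general type, by
Gorchinskiy and Orlov \cite{GO} and by B\"ohning, Graf von Bothmer,
Katzarkov, and Sosna \cite{BBKS}. Krah \cite{Krah} then constructed a
non-full exceptional collection of maximal length on the blow-up of
\(\PP^2\) in ten general points. This gave a phantom on a rational
surface and disproved \cite[Conjecture~1.10]{Kuznetsov}. Further
examples on rational surfaces appear in \cite{Looming,MXY,Echoes}.

On surfaces, positivity of the anticanonical class rules phantoms out.
Pirozhkov \cite{Pirozhkov} proved that del Pezzo surfaces have none.
Borisov and Kemboi \cite{BorisovKemboi} proved the same for blow-ups of
\(\PP^2\) in very general points of a smooth cubic. Ma, Xiong, and Yang
\cite{MXY} extended these results to all surfaces with a smooth
anticanonical curve. Recall that a smooth projective variety \(X\) is
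\emph{weak Fano} if \(-K_X\) is nef and big. The theorem of \cite{MXY}
applies to every weak Fano surface.

In each dimension at least four, on the other hand, Krah's surface and
the blow-up formula produce Fano varieties with phantoms. This is
pointed out by Engel, Hotchkiss, Kemboi, Marquand, Perry, and
Schreieder \cite[Problem~21]{Problems}, who ask whether a Fano
threefold can have a phantom. Thus, for Fano and for weak Fano
varieties alike, these results leave open only dimension three. We
settle the weak Fano case.

Let \(C\subset\PP^3\) be a smooth conic, let \(L_1,L_2\) be lines, and
let \(p_1,p_2\) be points, all pairwise disjoint. Choose a point
\(x\in L_1.\) Blow up \(C,L_1,L_2,p_1,p_2,\) and then blow up the curve
lying over \(x.\) Denote the resulting threefold by \(X.\) The following
theorem combines Proposition~\ref{prop:weak-fano} and
Theorem~\ref{thm:phantom}.

\begin{introtheorem}\label{thm:intro-main}
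For a general choice of \(C,L_1,L_2,p_1,p_2,x,\) the threefold \(X\) is
weak Fano, with Picard rank \(7\) and \((-K_X)^3=6.\) The category
\(D^b(X)\) has both a full and a non-full exceptional collection of
length \(16.\) In particular, there is a phantom on \(X.\)
\end{introtheorem}

Together with \cite{MXY}, this determines the dimensions in which
phantoms occur, see Subsection~\ref{subsec:phantom}.

\begin{introtheorem}\label{thm:intro-dimension}
A weak Fano variety of dimension \(n\) with a phantom exists if and
only if \(n\ge3.\)
\end{introtheorem}

A general anticanonical divisor on a weak Fano threefold is a smooth
K3 surface, see \cite[Section~4]{CHNP}. So the criterion of \cite{MXY}
already fails in dimension three. The threefold \(X\) is not Fano:
\(-K_X\) has degree zero on the strict transform of the line through
\(p_1\) and \(p_2.\) We therefore do not answer
\cite[Problem~21]{Problems} itself. Theorem~\ref{thm:intro-main} shows
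that a negative answer would need more than the nefness and bigness of
\(-K_X\) and the existence of a smooth anticanonical divisor.

The construction closest to ours is that of Liu and Shen
\cite{LiuShen}. They found phantoms in the perfect categories of
directed DG quivers with three vertices, as orthogonals to unexpected
exceptional collections of length three. Our phantom is also of this
kind, although we do not use their examples. The task here is to find
a suitable category with three exceptional objects on a weak Fano
threefold, where the composition of morphisms is dictated by the
geometry.

We prove Theorem~\ref{thm:intro-main} by reducing it to a statement
about Kronecker modules. A strong exceptional triple is determined by
one Kronecker module \(M.\) Three submodules of \(M\) in suitable
position give a second exceptional triple, which is never full, see
Proposition~\ref{prop:criterion}. On \(X\) there is a triple of shifted
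line bundles for which
\[
 M=\bigl(H^1(\cI_Z(1)),\,H^1(\cI_Z(2))\bigr).
\]
Here \(Z\subset\PP^3\) is the union of \(C,L_1,L_2,p_1,p_2\) and the
first infinitesimal neighbourhood of \(x.\) In
Section~\ref{sec:configurations} we show that \(Z\) lies on a unique
cubic surface, and we find a plane meeting \(Z\) in six points of a
conic. In Section~\ref{sec:submodules} we obtain the three submodules
from this plane, from the line \(L_2,\) and from a line on the cubic
surface disjoint from \(Z.\) No computer calculation is used.

\section{Preliminaries}

\subsection{Exceptional collections and phantoms}

Let \(X\) be a smooth projective variety. A sequence
\((E_1,\ldots,E_n)\) in \(D^b(X)\) is an \emph{exceptional collection}
if \(\RHom(E_i,E_i)=\CC\) for all \(i\) and \(\RHom(E_i,E_j)=0\) for
\(i>j.\) It is \emph{strong} if every \(\RHom(E_i,E_j)\) is concentrated
in degree zero. We write \(\langle E_1,\ldots,E_n\rangle\) for the
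triangulated subcategory it generates, and call it \emph{full} if this
subcategory is \(D^b(X).\)

\begin{definition}\label{def:phantom}
A full triangulated subcategory \(\mathcal P\subset D^b(X)\) is
\emph{admissible} if its inclusion has a left and a right adjoint. It
is a \emph{phantom} if, in addition, \(\mathcal P\ne0,\)
\(K_0(\mathcal P)=0,\) and \(HH_*(\mathcal P)=0.\)
\end{definition}

We use the following standard facts, see
\cite{Bondal,BondalKapranov,Kuznetsov}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An exceptional collection of length \(n\) generates an admissible
subcategory with \(K_0=\mathbb Z^n\) and \(HH_*=\CC^n.\) Both invariants
are additive in semiorthogonal decompositions.
\item If the collection is strong, \(E=\bigoplus_iE_i,\) and
\(\Lambda=\End(E),\) then \(\RHom(E,-)\) identifies
\(\langle E_1,\ldots,E_n\rangle\) with the bounded derived category of
finite-dimensional right \(\Lambda\)-modules.
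\item The sequence \((E_1,\ldots,E_n)\) is a full exceptional collection
if and only if \((E_n\otimes\omega_X,E_1,\ldots,E_{n-1})\) is one.
\end{enumerate}

The next lemma is the analogue for threefolds of the augmentation of
Hille and Perling \cite{HillePerling}.

\begin{lemma}\label{lem:augmentation}
Let \(\sigma\colon X'\to X\) be the blow-up of a smooth projective
threefold in a point or a smooth rational curve, with exceptional
divisor \(D.\) Let \((E_1,\ldots,E_n)\) be a full exceptional collection
on \(X\) in which \(E_k\) is a line bundle. Then \(X'\) has a full
exceptional collection of length \(n+2\) beginning with
\[
 \bigl(\sigma^*E_1,\ldots,\sigma^*E_{k-1},\sigma^*E_k(-D)\bigr).
\]
\end{lemma}

\begin{proof}
Using (c) on \(X\) and on \(X',\) we may assume that \(k=n.\) Put
\(L=\sigma^*E_n.\) By Orlov's blow-up formula \cite{Orlov}, there is a
full exceptional collection
\((\sigma^*E_1,\ldots,\sigma^*E_{n-1},L,L|_D,G),\) where \(G\) is a line
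bundle on \(D.\) Since \(\RHom(L,L|_D)=\CC,\) the left mutation of the
pair \((L,L|_D)\) is \((L(-D),L).\)
\end{proof}

\subsection{Kronecker modules}

Fix a four-dimensional vector space \(U.\)

\begin{definition}
A \emph{Kronecker module} is a pair \(N=(N',N'')\) of
finite-dimensional vector spaces with a linear map
\(U\otimes N'\to N'',\) written \(u\otimes b\mapsto ub.\) Its
\emph{dimension vector} is \((\dim N',\dim N'').\)
\end{definition}

Kronecker modules are the representations of a quiver with two vertices
and four parallel arrows, so they form a hereditary abelian category.
If \(N\) and \(V\) have dimension vectors \((n',n'')\) and \((v',v''),\)
then
\begin{equation}\label{eq:euler}
 \chi(N,V)=\dim\Hom(N,V)-\dim\Ext^1(N,V)=n'v'+n''v''-4n'v''.
\end{equation}

For \(0\ne u\in U,\) put \(V_u=((U/\CC u)^*,\CC),\) with the
multiplication given by evaluation. A morphism \(N\to V_u\) is
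determined by its second component, which may be any functional on
\(N''\) vanishing on \(uN'.\) Hence
\begin{equation}\label{eq:hom-to-plane}
 \Hom(N,V_u)=(N''/uN')^*.
\end{equation}

\section{Kronecker modules and phantoms}\label{sec:criterion}

In this section we give a sufficient condition for the category
generated by a strong exceptional triple to contain a phantom.

\begin{definition}\label{def:triple}
Let \(M\) be a Kronecker module of dimension vector \((7,5).\) A
\emph{phantom triple} in \(M\) consists of submodules \(N_1,N_2,N_3\) of
dimension vectors \((4,4),\) \((2,3),\) \((1,2),\) respectively, such
that
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\Hom(N_i,M/N_i)=0\) for every \(i;\)
\item \(\dim\Hom(N_i,M/N_j)=1\) and \(N_i\not\subset N_j\) for \(i>j.\)
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:criterion}
Let \((E_1,E_2,E_3)\) be a strong exceptional collection in \(D^b(X)\)
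with \(\Hom(E_1,E_2)=U.\) Suppose that the Kronecker module
\[
 M=\bigl(\Hom(E_2,E_3),\Hom(E_1,E_3)\bigr)
\]
has dimension vector \((7,5)\) and contains a phantom triple. Then
\(\cA=\langle E_1,E_2,E_3\rangle\) contains an exceptional collection
\((F_1,F_2,F_3)\) which does not generate \(\cA.\) Its right orthogonal
in \(\cA\) is a phantom.
\end{proposition}

\begin{proof}
The quotients \(M/N_1,M/N_2,M/N_3\) have dimension vectors \((3,1),\)
\((5,2),\) \((6,3).\) By \eqref{eq:euler},
\begin{equation}\label{eq:euler-triple}
 \bigl(\chi(N_i,M/N_j)\bigr)_{i,j}=
 \begin{pmatrix}0&-4&-12\\1&0&-3\\1&1&0\end{pmatrix}.
\end{equation}
Conditions (i) and (ii) therefore give \(\Ext^1(N_i,M/N_j)=0\) for
\(i\ge j.\) Comparing dimensions, we also see that
\(N_i\not\subset N_j\) for \(i<j.\)

Identify \(\cA\) with the derived category of
\(\Lambda=\End(E_1\oplus E_2\oplus E_3).\) A \(\Lambda\)-module \(V\) has
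three components \(V_1,V_2,V_3,\) and \(\overline V=(V_2,V_1)\) is a
Kronecker module. Kronecker modules are the same as \(\Lambda\)-modules
with \(V_3=0.\) Let \(P_i\) be the projective module corresponding to
\(E_i.\) Then \(P_1,P_2\) are the indecomposable projective Kronecker
modules. Hence \(\Ext^k_\Lambda(N,V)=\Ext^k(N,\overline V)\) for every
Kronecker module \(N.\) Moreover, \((P_3)_3=\CC\) and
\(\overline P_3=M.\)

Put \(F_i=P_3/N_i.\) Applying \(\Hom_\Lambda(-,F_j)\) to
\(0\to N_i\to P_3\to F_i\to0,\) we obtain an exact sequence
\[
 0\to\Hom_\Lambda(F_i,F_j)\to\CC\xrightarrow{\ \delta\ }
 \Hom(N_i,M/N_j)\to\Ext^1_\Lambda(F_i,F_j)\to0
\]
and isomorphisms \(\Ext^{k+1}_\Lambda(F_i,F_j)\simeq\Ext^k(N_i,M/N_j)\)
for \(k\ge1.\) Here \(\delta(1)\) is the composition
\(N_i\to M\to M/N_j.\) For \(i=j,\) the target of \(\delta\) is zero, so
\(F_i\) is exceptional. For \(i\ne j,\) the map \(\delta\) is injective,
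and for \(i>j\) it is bijective. Thus, \((F_1,F_2,F_3)\) is an
exceptional collection of modules, and
\(\Hom_\Lambda(F_i,F_j)=0\) for all \(i\ne j.\)

Let \(\mathcal W\) be the category of modules having a finite filtration
with factors among \(F_1,F_2,F_3.\) These three modules have only scalar
endomorphisms and no non-zero morphisms to one another. By Ringel's
simplification theorem \cite[Section~1.2]{Ringel}, this implies that
\(\mathcal W\) is closed under kernels, cokernels, and extensions.
Therefore the complexes with cohomology in \(\mathcal W\) form a
triangulated subcategory containing \(F_1,F_2,F_3.\) It does not contain
\(P_1,\) since \(V_3\ne0\) for every non-zero \(V\in\mathcal W.\) So
\(\langle F_1,F_2,F_3\rangle\ne\cA.\) The right orthogonal is a non-zero
admissible subcategory, and its \(K_0\) and \(HH_*\) vanish by (a).
\end{proof}

\begin{remark}
The off-diagonal entries of the Euler matrix of \((E_1,E_2,E_3)\) are
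\(4,7,5.\) Since \(\chi(F_i,F_j)=1-\chi(N_i,M/N_j),\) those of
\((F_1,F_2,F_3)\) are \(5,4,13.\) The two matrices describe the same
bilinear form on \(K_0(\cA).\) Accordingly, both triples lie on the
Markov-type cubic \(a^2+b^2+c^2-abc=-50.\)
\end{remark}

\section{A configuration of curves and points}\label{sec:configurations}

In this section we attach a Kronecker module to the centres of the
blow-ups. We then construct a cubic surface and a plane that will
supply its submodules.

\subsection{The Kronecker module of a configuration}

Put \(R_d=H^0(\PP^3,\cO(d))\) and \(U=R_1.\) For subsets of \(\PP^3,\)
angle brackets denote the linear span.

\begin{definition}\label{def:configuration}
A \emph{configuration} consists of a smooth conic \(C\) spanning a plane
\(\Pi,\) lines \(L_1,L_2,\) points \(p_1,p_2,\) and a point \(x\in L_1,\)
such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(C,L_1,L_2,p_1,p_2\) are pairwise disjoint, and
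\(x,p_1,p_2\notin\Pi;\)
\item \(\langle L_1,p_1\rangle\ne\langle L_1,p_2\rangle,\) and
\(p_1,p_2\notin\langle x,L_2\rangle.\)
\end{enumerate}
\end{definition}

Configurations form an irreducible variety. A property holds for a
\emph{general} configuration if it holds on a dense open subset of this
variety. Define closed subschemes \(Z_0\subset Z\subset\PP^3\) by
\[
 \cI_{Z_0}=\cI_C\cap\cI_{L_1}\cap\fm_x^2\cap\fm_{p_1}\cap\fm_{p_2},
 \qquad Z=Z_0\sqcup L_2.
\]
A surface contains \(Z_0\) exactly when it contains \(C,L_1,p_1,p_2\) and
is singular at \(x.\) The embedded point at \(x\) has length two, so
\begin{equation}\label{eq:hilbert}
 h^0(\cO_{Z_0}(d))=3d+6,\qquad h^0(\cO_Z(d))=4d+7\qquad(d\ge0),
\end{equation}
and the higher cohomology of these sheaves vanishes.

No quadric contains \(Z_0.\) Indeed, a quadric through \(C\) and the point
\(\Pi\cap L_1\) contains \(\Pi,\) and so it is not singular at \(x.\) For
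\(T=Z_0\) or \(T=Z,\) and for \(d=1,2,\) it follows that the only non-zero
cohomology group of \(\cI_T(d)\) is
\[
 H^1(\cI_T(d))=H^0(\cO_T(d))/R_d.
\]
Multiplication by linear forms makes
\(M(T)=\bigl(H^1(\cI_T(1)),H^1(\cI_T(2))\bigr)\) a Kronecker module. By
\eqref{eq:hilbert}, the dimension vectors of \(M(Z_0)\) and \(M(Z)\) are
\((5,2)\) and \((7,5).\) We use the same letter for a section of
\(\cO_T(d)\) and for its class in \(M(T).\)

\begin{lemma}\label{lem:koszul}
Let \(T=Z_0\) or \(T=Z,\) and let \(L=\{u_1=u_2=0\}\) be a line disjoint
from \(T.\) There is an isomorphism
\[
 \{b\in M(T)'\mid u_1b=u_2b=0\}\simeq H^0(\cI_{T\cup L}(3)).
\]
It sends \(b\) to \(u_1q_2-u_2q_1,\) where \(q_1,q_2\in R_2\) satisfy
\(u_jb=q_j\) on \(T.\)
\end{lemma}

\begin{proof}
Since \(L\cap T=\varnothing,\) the Koszul complex gives an exact sequence
\[
 0\to\cI_T(1)\to\cI_T(2)^{\oplus2}\to\cI_{T\cup L}(3)\to0.
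\]
Take cohomology and use \(H^0(\cI_T(2))=0.\) Up to sign, the stated map
is the inverse of the connecting homomorphism.
\end{proof}

\subsection{The cubic surface}

\begin{lemma}\label{lem:unique-cubic}
Let \(L\) be a line disjoint from \(Z_0\) such that
\(p_1,p_2\notin\langle x,L\rangle.\) Then
\(h^0(\cI_{Z_0\cup L}(3))=1.\)
\end{lemma}

\begin{proof}
We have \(h^0(\cO_{Z_0\cup L}(3))=19<20=\dim R_3,\) so the space is
non-zero. The restriction of any of its elements to \(\Pi\) vanishes on
\(C\) and at the two points \(\Pi\cap L_1,\) \(\Pi\cap L,\) which are
distinct and lie off \(C.\) Such a plane cubic is unique up to a scalar.
It remains to show that no cubic surface through \(Z_0\cup L\) contains
\(\Pi.\)

Otherwise, the residual quadric contains \(L_1,L,p_1,p_2\) and is
singular at \(x.\) It therefore contains the plane
\(\langle x,L\rangle.\) This plane contains none of \(L_1,p_1,p_2,\) so
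the other component of the quadric contains all three. This contradicts
Definition~\ref{def:configuration}(ii).
\end{proof}

In particular, \(Z\) lies on a unique cubic surface, which we denote by
\(S.\)

\begin{lemma}\label{lem:cubic}
For a general configuration, the surface \(S\) is irreducible and no
line on \(S\) meets the line \(\langle p_1,p_2\rangle.\) Moreover, there
is a line \(L_3\subset S\) disjoint from \(Z\) such that \(S\) is smooth
along \(L_3\) and \(p_1,p_2\notin\langle x,L_3\rangle.\)
\end{lemma}

\begin{proof}
Choose coordinates \((s:t:z:w)\) such that
\[
 \Pi=\{w=0\},\quad L_1=\{s=z=0\},\quad L_2=\{t=z-w=0\},\quad
 x=(0:0:0:1).
\]
Put \(L_0=\{z=w=0\}.\) The cubic forms vanishing on
\(L_0\cup L_1\cup L_2\) and singular at \(x\) form a vector space with
basis
\[
 (z-w)s^2,\ \ zst,\ \ wst,\ \ zt^2,\ \ z(z-w)s,\ \ z^2t,\ \ zwt,\ \
 z^2(z-w).
\]
Consider the surface \(S_0\) in this linear system with equation
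\[
 (z-w)(s^2+z^2)+2wst+zt^2=0.
\]
It is smooth along \(L_0,\) because \(s^2+t^2\) and \(2st-s^2\) are coprime.
Projection from \(L_0\) is therefore a morphism \(S_0\to\PP^1.\) Its fibre
over \((\lambda:\mu)\) is the conic
\[
 (\lambda-\mu)s^2+2\mu st+\lambda t^2+\lambda^2(\lambda-\mu)r^2=0,
 \qquad z=\lambda r,\quad w=\mu r,
\]
with discriminant
\(\lambda^2(\lambda-\mu)(\lambda^2-\lambda\mu-\mu^2).\) A singular point
of \(S_0\) must be a singular point of a fibre over a multiple root. So
the only one is \(x,\) and it is a node. The fibre in \(\Pi\) is a smooth
conic, the lines \(L_1,L_2\) lie in the fibres over \(\lambda=0\) and
\(\lambda=\mu,\) and there are two other singular fibres.

A general member \(S'\) of the linear system has the same properties.
Being a cubic surface with a single node, it is irreducible and
contains finitely many lines \cite[Section~9.2]{Dolgachev}. Let \(C\) be
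its fibre in \(\Pi,\) and let \(L_3\) be a component of a singular fibre
containing neither \(L_1\) nor \(L_2.\) The curves \(C,L_1,L_2,L_3\) lie in
different fibres, so they are pairwise disjoint. For general points
\(p_1,p_2\in S',\) we obtain a configuration. Its cubic surface is \(S'\)
by Lemma~\ref{lem:unique-cubic}, and it has all the stated properties.

The triples \((S',p_1,p_2)\) depend on \(7+2+2=11\) parameters, and each
is determined by its configuration. Configurations with the given
\(\Pi,L_1,L_2,x\) form an irreducible variety of dimension
\(5+3+3=11.\) Hence a general configuration arises in this way.
\end{proof}

\subsection{A plane section lying on a conic}\label{subsec:plane}

Let \(\Sigma=\{u=0\}\) be a plane through \(p_1,p_2\) which does not
contain \(x\) and meets \(C\cup L_1\cup L_2\) transversally in four
points. Suppose that the six points of \(Z\cap\Sigma\) lie on a smooth
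conic \(K.\) Fix vectors representing these points. Any five of them
impose independent conditions on quadrics. Thus, up to a scalar, there
is a unique non-zero functional
\[
 \alpha\colon H^0(\cO_Z(2))\to\CC,\qquad
 \alpha(g)=\sum_{y\in Z\cap\Sigma}\alpha_y\,g(y),
\]
vanishing on \(R_2,\) and all six coefficients \(\alpha_y\) are non-zero.

Any section of \(\cO_Z(2)\) vanishing at the six points is divisible by
\(u.\) Choose \(\kappa\in R_2\) whose restriction to \(\Sigma\) is an
equation of \(K.\) Let \(c\in H^0(\cO_Z(1))\) be the section with
\(uc=\kappa\) on \(Z\) and \(c(p_1)=c(p_2)=0.\) Finally, choose \(v\in U\)
such that \(\langle p_1,p_2\rangle=\{u=v=0\}.\)

\begin{lemma}\label{lem:plane}
For a general configuration, there is a plane \(\Sigma\) as above for
which \(\alpha(vc)\ne0.\)
\end{lemma}

\begin{proof}
Fix general \(C,L_1,x,p_1,p_2.\) A general plane \(\Sigma\) through
\(p_1,p_2\) meets \(Z_0\) in five points, no three of which are collinear.
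Indeed, five general points of a plane arise in this way from some
choice of the data. Let \(K_\Sigma\) be the smooth conic through these
five points.

Consider the triples \((\Sigma,y,L_2),\) where \(y\in K_\Sigma\) and \(L_2\)
is a line through \(y.\) They form an irreducible variety. The conics
\(K_\Sigma\) span different planes, so they sweep out a surface, and
this variety dominates the Grassmannian of lines. It is therefore
enough to check the open condition \(\alpha(vc)\ne0\) for one triple.

Fix \(\Sigma\) and a general \(y\in K_\Sigma,\) and let \(L_2\) be spanned
by \(y\) and a vector \(\xi\) with \(u(\xi)\ne0.\) Then
\[
 c(y)=\frac{d\kappa_y(\xi)}{u(\xi)}.
\]
Since \(K_\Sigma\) is smooth at \(y,\) the linear form \(d\kappa_y\) is not a
multiple of \(u.\) So \(c(y)\) varies with \(\xi.\) The functional \(\alpha\)
and the values of \(c\) at the other five points do not depend on \(\xi,\)
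and \(\alpha_yv(y)\ne0.\) Hence \(\alpha(vc)\ne0\) for general \(\xi.\)
\end{proof}

\section{The three submodules}\label{sec:submodules}

In this section we construct a phantom triple in \(M=M(Z).\) Fix a
general configuration, a line \(L_3\) as in Lemma~\ref{lem:cubic}, and a
plane \(\Sigma\) as in Lemma~\ref{lem:plane}. We keep the notation
\(u,v,c,\alpha,\kappa,K\) of Subsection~\ref{subsec:plane}.

\subsection{The submodule of the plane}

We regard \(\alpha\) as a functional on \(M''.\) It vanishes on \(uM',\) so
it defines a morphism \(M\to V_u\) by \eqref{eq:hom-to-plane}. Let \(N_1\)
be its kernel:
\[
 N_1'=\{b\in M'\mid\alpha(Ub)=0\},\qquad N_1''=\ker\alpha.
\]

\begin{lemma}\label{lem:N1}
The module \(N_1\) has dimension vector \((4,4).\) We have
\(M/N_1\simeq V_u\) and \(\Hom(N_1,M/N_1)=0.\)
\end{lemma}

\begin{proof}
Let \(c_i\in H^0(\cO_Z(1))\) be a non-zero section supported at \(p_i.\)
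The images of \(c_1,c_2\) in \((U/\CC u)^*\) are non-zero multiples of the
evaluations at \(p_1,p_2.\) They are linearly independent and vanish on
\(v.\) By Lemma~\ref{lem:plane}, the image of \(c\) does not vanish on \(v.\)
So the three images form a basis. Hence \(M\to V_u\) is surjective, and
\(c_1,c_2,c\) span a complement to \(N_1'\) in \(M'.\)

All three elements are killed by \(u,\) so \(uN_1'=uM'.\) If
\(\alpha(g)=0,\) then \(g\) agrees with a quadric at the six points of
\(Z\cap\Sigma,\) and the difference is divisible by \(u.\) Thus
\(uN_1'=uM'=N_1'',\) and \(\Hom(N_1,V_u)=0\) by \eqref{eq:hom-to-plane}.
\end{proof}

\subsection{The submodule of the line \texorpdfstring{\(L_2\)}{L2}}

Put \(N_2=\bigl(H^0(\cO_{L_2}(1)),H^0(\cO_{L_2}(2))\bigr).\) The sequence
\(0\to\cI_Z\to\cI_{Z_0}\to\cO_{L_2}\to0\) gives an exact sequence
\begin{equation}\label{eq:N2}
 0\to N_2\to M\to M(Z_0)\to0.
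\end{equation}
Thus, \(N_2\) is the submodule of classes of sections supported on
\(L_2.\) Its dimension vector is \((2,3).\)

\begin{lemma}\label{lem:N2}
We have \(\Hom(N_2,M/N_2)=0.\)
\end{lemma}

\begin{proof}
Write \(L_2=\{u_1=u_2=0\}.\) By Lemmas~\ref{lem:koszul}
and~\ref{lem:unique-cubic}, the elements of \(M(Z_0)'\) killed by \(u_1\)
and \(u_2\) are the multiples of one element \(b.\) If \(u_jb=q_j\) on
\(Z_0,\) then \(u_1q_2-u_2q_1\) is an equation of \(S.\) We claim that
\begin{equation}\label{eq:annihilator}
 wb\ne0\text{ in }M(Z_0)''
 \qquad\text{for every }w\in U\text{ not vanishing identically on }L_2.
\end{equation}
This implies the lemma. Indeed, let \(w_1,w_2\in U\) restrict to a basis
of \(N_2'.\) A morphism \(N_2\to M(Z_0)\) sends \(w_j|_{L_2}\) to
\(\lambda_jb\) for some \(\lambda_j\in\CC.\) The relation \(w_2w_1=w_1w_2\)
gives \((\lambda_1w_2-\lambda_2w_1)b=0,\) so \(\lambda_1=\lambda_2=0.\)
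Since \(N_2''=UN_2',\) the morphism is zero.

Suppose that \eqref{eq:annihilator} fails for \(w.\) The two planes
\(\langle L_1,p_i\rangle\) meet \(L_2\) in different points, and \(w\) is
non-zero at one of these. Let \(\Theta=\langle L_1,p_i\rangle\) be the
corresponding plane. Then \(u_1,u_2,w\) span
\(U_\Theta=H^0(\cO_\Theta(1)).\)

The scheme \(T=Z_0\cap\Theta\) consists of \(L_1,\) an embedded point at
\(x,\) the point \(p_i,\) and the two points of \(C\cap\Theta.\) Since the
configuration is general, these four points are distinct and no three
of them are collinear. Let \(\ell\in U_\Theta\) be an equation of \(L_1.\)
Near \(x,\) the ideal of \(T\) in \(\Theta\) is \(\ell\,\fm_x.\) In particular,
no conic in \(\Theta\) contains \(T.\)

Subtracting a linear form from \(b\) does not change its class or the
form \(u_1q_2-u_2q_1.\) So we may assume that \(b\) vanishes on the reduced
line \(L_1.\) Near each of the four points \(y\) we then have
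\(b|_T=\beta_y\ell\) for a constant \(\beta_y.\) For every
\(g\in U_\Theta,\) the product \(gb|_T\) is the restriction of a unique
quadratic form on \(\Theta,\) because this holds for \(g=u_1,u_2,w.\) This
form vanishes on \(L_1,\) so it equals \(\ell\,\varphi(g)\) for a linear
map \(\varphi\colon U_\Theta\to U_\Theta.\) Comparing at the four points
gives
\[
 \varphi(g)(y)=\beta_y\,g(y).
\]
The transpose of \(\varphi\) thus has four eigenvectors, any three of
which are linearly independent. Hence \(\varphi\) is a scalar \(\beta.\)
It follows that \(q_j|_\Theta=\beta\ell u_j,\) so \(u_1q_2-u_2q_1\)
vanishes on \(\Theta.\) This contradicts the irreducibility of \(S.\)
\end{proof}

\subsection{The submodule of the line \texorpdfstring{\(L_3\)}{L3}}

For the rest of this section, write \(L_3=\{u_1=u_2=0\}.\) The space
\(H^0(\cI_{Z\cup L_3}(3))\) is spanned by the equation of \(S.\) By
Lemma~\ref{lem:koszul}, the elements of \(M'\) killed by \(u_1\) and \(u_2\)
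are the multiples of one element \(b.\) There are \(q_1,q_2\in R_2\) with
\begin{equation}\label{eq:b}
 u_jb=q_j\ \text{ on }Z,\qquad S=\{u_1q_2-u_2q_1=0\}.
\end{equation}
Since \(S\) is smooth along \(L_3,\) the quadrics \(q_1,q_2\) have no common
zero on \(L_3.\) Put \(N_3=(\CC b,Ub).\)

\begin{lemma}\label{lem:N3}
The module \(N_3\) has dimension vector \((1,2),\) and
\(\Hom(N_3,M/N_3)=0.\)
\end{lemma}

\begin{proof}
Suppose that \(b'\in M'\) and \(w_1,w_2\in U\) satisfy \(u_jb'=w_jb\) in
\(M''\) for \(j=1,2.\) We claim that \(w_1,w_2\) vanish on \(L_3.\) Write
\(u_jb'=w_jb+r_j\) on \(Z,\) with \(r_j\in R_2.\) Eliminating \(b'\) and using
\eqref{eq:b}, we find that the cubic form
\[
 w_2q_1-w_1q_2+u_1r_2-u_2r_1
\]
vanishes on \(Z.\) It is a multiple of the equation of \(S,\) so it
vanishes on \(L_3.\) Hence \(w_2q_1=w_1q_2\) on \(L_3.\) The restrictions of
\(q_1,q_2\) are coprime of degree two, and the claim follows.

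Taking \(b'=0\) and \(w_2=0\) shows that the annihilator of \(b\) in \(U\) is
spanned by \(u_1,u_2.\) So \(\dim Ub=2,\) and for every Kronecker module
\(V\) we have
\begin{equation}\label{eq:hom-from-line}
 \Hom(N_3,V)=\{b'\in V'\mid u_1b'=u_2b'=0\}.
\end{equation}
For \(V=M/N_3,\) an element of this space lifts to some \(b'\in M'\) with
\(u_jb'\in Ub.\) By the claim, \(u_1b'=u_2b'=0.\) Thus \(b'\in\CC b.\)
\end{proof}

\subsection{The relative position of the submodules}

\begin{proposition}\label{prop:triple}
For a general configuration, \(N_1,N_2,N_3\) is a phantom triple in
\(M(Z).\)
\end{proposition}

\begin{proof}
Condition (i) of Definition~\ref{def:triple} holds by
Lemmas~\ref{lem:N1}, \ref{lem:N2}, and~\ref{lem:N3}. We verify
condition (ii) for each pair \((i,j).\)

\emph{The pair \((2,1).\)} The form \(u\) does not vanish identically on
\(L_2,\) so \(N_2''/uN_2'\) is one-dimensional. By
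\eqref{eq:hom-to-plane}, so is \(\Hom(N_2,M/N_1).\) The coefficient of
\(\alpha\) at the point \(L_2\cap\Sigma\) is non-zero. Hence
\(\alpha(N_2'')\ne0,\) and \(N_2\not\subset N_1.\)

\emph{The pair \((3,2).\)} By \eqref{eq:N2}, \eqref{eq:hom-from-line},
and Lemma~\ref{lem:koszul},
\[
 \Hom(N_3,M/N_2)\simeq H^0(\cI_{Z_0\cup L_3}(3)).
\]
This space is one-dimensional by Lemma~\ref{lem:unique-cubic}. By
\eqref{eq:b}, the composition \(N_3\to M\to M/N_2\) corresponds to the
equation of \(S.\) It is therefore non-zero, and \(N_3\not\subset N_2.\)

\emph{The pair \((3,1).\)} The line \(L_3\) does not meet
\(\langle p_1,p_2\rangle,\) so it does not lie in \(\Sigma.\) Hence
\(ub\ne0,\) and \(\Hom(N_3,M/N_1)\) is one-dimensional by
\eqref{eq:hom-to-plane}.

Suppose that \(N_3\subset N_1,\) that is, \(\alpha(Ub)=0.\) Since all
\(\alpha_y\) are non-zero, this imposes three independent linear
conditions on the values of \(b\) at the six points of \(Z\cap\Sigma.\)
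The restrictions of linear forms satisfy these conditions and form a
three-dimensional space, so they are the only solutions. After
subtracting a linear form, we may thus assume that \(b\) vanishes at the
six points. Then \(q_1,q_2\) vanish at these points, and hence on \(K.\)
By \eqref{eq:b}, the plane cubic \(S\cap\Sigma\) is the union of \(K\) and
a line. This line meets \(\langle p_1,p_2\rangle,\) contrary to
Lemma~\ref{lem:cubic}.
\end{proof}

\section{The weak Fano threefold}

In this section we prove Theorems~\ref{thm:intro-main}
and~\ref{thm:intro-dimension}. Fix a general configuration. Let
\(X_1\to\PP^3\) be the blow-up of \(C,L_1,L_2,p_1,p_2,\) and let
\(f\subset X_1\) be the fibre over \(x.\) Let \(X\to X_1\) be the blow-up of
\(f,\) and let \(\pi\colon X\to\PP^3\) be the composition.

We write \(D_C,D_1,D_2,B_1,B_2\) for the exceptional divisors of
\(X_1\to\PP^3,\) in the order of the centres, and also for their
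pullbacks to \(X.\) Let \(D_x\) be the exceptional divisor over \(f,\) and
let \(H\) be the pullback of the hyperplane class. Then
\[
 -K_X=4H-D_C-D_1-D_2-D_x-2B_1-2B_2.
\]

\subsection{The anticanonical class}

\begin{proposition}\label{prop:weak-fano}
The threefold \(X\) is weak Fano. It has Picard rank \(7,\) and
\((-K_X)^3=6.\)
\end{proposition}

\begin{proof}
Each of the six blow-ups raises the Picard rank by one. Blowing up a
point lowers the anticanonical degree by \(8.\) Blowing up a smooth
rational curve \(\Gamma\) on a threefold \(Y\) lowers it by
\(2(-K_Y\cdot\Gamma)+2.\) Since \(-K_{X_1}\cdot f=1,\) we get
\[
 (-K_X)^3=64-18-10-10-8-8-4=6.
\]
It remains to prove that \(-K_X\) is nef.

Consider the strict transforms \(W\) of the four planes in the table
below. Each of them is the blow-up of its plane in finitely many
points. We denote the class of a line by \(h\) and the exceptional
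classes by \(e_i.\)
\[
\begin{array}{c|c|c}
\text{plane}&\text{class of }W&-K_X|_W\\
\hline
\Pi&H-D_C&2h-e_1-e_2\\
\langle L_1,p_1\rangle&H-D_1-B_1&3h-2e_1-e_2-e_3-e_4-e_5\\
\langle L_2,p_2\rangle&H-D_2-B_2&3h-2e_1-e_2-e_3-e_4\\
\langle x,p_1,p_2\rangle&H-D_x-B_1-B_2&4h-2e_1-2e_2-2e_3-e_4-e_5-e_6
\end{array}
\]
In the first row, the blown-up points lie on \(L_1\) and \(L_2.\) In the
second, they are \(p_1,\) \(x,\) two points of \(C,\) and a point of \(L_2;\)
here \(x\) is blown up because \(f\) meets the strict transform in \(X_1\)
transversally. In the third, they are \(p_2,\) two points of \(C,\) and a
point of \(L_1.\) In the fourth, they are \(x,p_1,p_2,\) two points of
\(C,\) and a point of \(L_2.\) In this last case the strict transform in
\(X_1\) contains \(f,\) and both \(D_1\) and \(D_x\) restrict to \(e_1.\)

In each row, a general set of points of the plane can be realized by a
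configuration. So for a general configuration all four surfaces are del
Pezzo surfaces, of degree between \(3\) and \(7.\) Their cones of curves
are generated by the classes
\[
 e_i,\qquad h-e_i-e_j,\qquad 2h-e_{i_1}-\cdots-e_{i_5}.
\]
Each class in the last column is non-negative on these generators.
Thus, \(-K_X\) is nef on each \(W.\)

The classes in the middle column add up to \(-K_X.\) An irreducible curve
of negative anticanonical degree would therefore lie in one of the four
surfaces, which is impossible.
\end{proof}

\subsection{The phantom}\label{subsec:phantom}

Put \(D=D_C+D_1+D_2+D_x+B_1+B_2.\)

\begin{lemma}\label{lem:pushforward}
We have \(R\pi_*\cO_X(-D)\simeq\cI_Z.\)
\end{lemma}

\begin{proof}
Away from \(x,\) this is the usual formula for the blow-up of a smooth
centre. Near \(x,\) the derived pushforward of \(\cO_X(-D)\) to \(X_1\) is
the kernel of the surjection \(\cO_{X_1}(-D_1)\to\cO_f(1).\) The derived
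pushforward of this surjection to \(\PP^3\) is
\(\cI_{L_1}\to\cI_{L_1}/\fm_x\cI_{L_1}.\) It is surjective, with kernel
\(\fm_x\cI_{L_1}=\cI_{L_1}\cap\fm_x^2.\)
\end{proof}

\begin{theorem}\label{thm:phantom}
The category \(D^b(X)\) has a full exceptional collection of length
\(16\) beginning with \(\cO_X,\cO_X(H),\cO_X(2H-D).\) The subcategory
generated by these three line bundles contains a phantom, and
\(D^b(X)\) has a non-full exceptional collection of length \(16.\)
\end{theorem}

\begin{proof}
Start with Beilinson's collection \((\cO,\cO(1),\cO(2),\cO(3))\) on
\(\PP^3\) \cite{Beilinson}, and apply Lemma~\ref{lem:augmentation} with
\(k=3\) to each of the six blow-ups. This proves the first assertion.

Put \((E_1,E_2,E_3)=(\cO_X,\cO_X(H),\cO_X(2H-D)[1]).\) Then
\(\RHom(E_1,E_2)=U.\) By Lemma~\ref{lem:pushforward},
\[
 \RHom(E_2,E_3)=R\Gamma(\cI_Z(1))[1],\qquad
 \RHom(E_1,E_3)=R\Gamma(\cI_Z(2))[1].
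\]
Both complexes are concentrated in degree zero, and composition is
multiplication by linear forms. So \((E_1,E_2,E_3)\) is a strong
exceptional collection whose Kronecker module is \(M(Z).\)

By Propositions~\ref{prop:triple} and~\ref{prop:criterion}, the
subcategory \(\langle E_1,E_2,E_3\rangle\) contains an exceptional
collection \((F_1,F_2,F_3)\) whose right orthogonal in it is a phantom.
Replacing the first three terms of the full collection by
\(F_1,F_2,F_3\) gives a non-full exceptional collection of length \(16.\)
\end{proof}

This completes the proof of Theorem~\ref{thm:intro-main}.

\begin{proof}[Proof of Theorem~\ref{thm:intro-dimension}]
For \(n\ge3,\) the variety \(X\times\PP^{n-3}\) is weak Fano. Pullback
embeds \(D^b(X)\) into its derived category as an admissible subcategory,
so it has a phantom.

The weak Fano varieties of dimension at most one are a point and
\(\PP^1.\) On these, every complex is the direct sum of its shifted
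cohomology sheaves, and every non-zero sheaf has a non-zero class in
\(K_0.\) So they have no phantoms. Weak Fano surfaces have no phantoms by
\cite{MXY}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beilinson}
A.~Beilinson, \emph{Coherent sheaves on \(\PP^n\) and problems of linear
algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem{BBKS}
C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Katzarkov, and P.~Sosna,
\emph{Determinantal Barlow surfaces and phantom categories},
J. Eur. Math. Soc. \textbf{17} (2015), 1569--1592.

\bibitem{Bondal}
A.~Bondal, \emph{Representations of associative algebras and coherent
sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem{BondalKapranov}
A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors,
and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem{BorisovKemboi}
L.~Borisov and K.~Kemboi, \emph{Non-existence of phantoms on some
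non-generic blowups of the projective plane}, arXiv:2405.01683.

\bibitem{CHNP}
A.~Corti, M.~Haskins, J.~Nordstr\"om, and T.~Pacini,
\emph{Asymptotically cylindrical Calabi--Yau \(3\)-folds from weak Fano
\(3\)-folds}, Geom. Topol. \textbf{17} (2013), 1955--2059.

\bibitem{Dolgachev}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view},
Cambridge University Press, 2012.

\bibitem{Problems}
P.~Engel, J.~Hotchkiss, K.~Kemboi, L.~Marquand, A.~Perry, and
S.~Schreieder, \emph{Open problems in algebraic geometry arising from
AI-assisted exploration}, in: Report on the first Jane Street Math+AI
Workshop, arXiv:2612.50916.

\bibitem{GO}
S.~Gorchinskiy and D.~Orlov, \emph{Geometric phantom categories},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 329--349.

\bibitem{HillePerling}
L.~Hille and M.~Perling, \emph{Exceptional sequences of invertible
sheaves on rational surfaces}, Compos. Math. \textbf{147} (2011),
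1230--1280.

\bibitem{Looming}
K.~Kemboi, D.~Krashen, T.~Liu, Y.~Liu, E.~Mackall, S.~Makarova,
A.~Perry, A.-A.~Robotis, and S.~Venkatesh, \emph{A looming of phantoms},
arXiv:2511.05381.

\bibitem{Krah}
J.~Krah, \emph{A phantom on a rational surface}, Invent. Math.
\textbf{235} (2024), 1009--1018.

\bibitem{Kuznetsov}
A.~Kuznetsov, \emph{Semiorthogonal decompositions in algebraic
geometry}, Proceedings of the International Congress of Mathematicians
(Seoul, 2014), Vol.~II, 635--660.

\bibitem{LiuShen}
Y.~Liu and Y.~Shen, \emph{Phantom categories on 3-vertex directed DG
quivers}, arXiv:2609.27191.

\bibitem{MXY}
S.~Ma, Y.~Xiong, and S.~Yang, \emph{A new phantom on a rational
surface}, arXiv:2511.07114.

\bibitem{Echoes}
S.~Ma, Y.~Xiong, and S.~Yang, \emph{Echoes of phantoms on rational
surfaces}, arXiv:2608.11796.

\bibitem{Orlov}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and
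derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math.
\textbf{41} (1993), 133--141.

\bibitem{Pirozhkov}
D.~Pirozhkov, \emph{Admissible subcategories of del Pezzo surfaces},
Adv. Math. \textbf{424} (2023), 109046.

\bibitem{Ringel}
C.~M.~Ringel, \emph{Representations of \(K\)-species and bimodules},
J. Algebra \textbf{41} (1976), 269--302.

\end{thebibliography}

\end{document}
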